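\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\ua}{\underline{a}}
\newcommand{\eo}{\mathbf{e}_1}
\newcommand{\veps}{\varepsilon}
\newcommand{\Deff}{\Delta_{\mathrm{eff}}}
\renewcommand{\leq}{\leqslant}
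\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\Large\bfseries Pinning and dipole asymptotics of stripes via full phase modulation}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We give a short proof of a theorem of Scheel and Wu: a weak localized impurity in the Swift-Hohenberg equation in two or three dimensions pins a striped pattern and deforms its phase by a dipole field. We insert the entire unknown phase into the family of stripes. Since affine phases give exact solutions, the nonlinearity is then as localized as the impurity, by a pointwise estimate. An explicit right inverse of the linearization and one application of the implicit function theorem complete the proof. No Fredholm theory in weighted spaces and no nonlinear cancellations in Bloch wave space are needed.
\end{abstract}

\section{Introduction}

Stripes in a homogeneous medium can be translated at no cost. An impurity removes this freedom: it selects a position for the stripes and bends them over long distances. Perturbation theory for this effect is delicate, because the translation mode belongs to the continuous spectrum of the linearization. Rigorous results were obtained for the planar Ginzburg-Landau equation in \cite{JS} and for the Swift-Hohenberg equation on the line in \cite{JSW}; see \cite{EOS,BHO} for the related far fields of defects in atomistic crystals.

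For the Swift-Hohenberg equation in dimensions two and three, Scheel and Wu \cite{SW} constructed pinned stripes and identified their far field as a dipole. Their proof is the only one we know of. It conjugates the linearization to a perturbed Laplacian in order to transfer McOwen's Fredholm theory \cite{McOwen}. It then compensates for the cokernel with an explicit dipole modulation, computing the resulting matrix from boundary integrals. Inverting the linearization costs two powers of decay, which quadratic terms in the plane do not restore. The deficit is made up by cancellations in Bloch wave space, both in the residual of the modulation and in the nonlinearity.

Our purpose is to prove the same theorem without these steps. We make two changes. First, we modulate the stripes with the \emph{entire} unknown phase $\theta$, where \cite{SW} modulates with its dipole part and adds the rest linearly. An affine phase gives an exact solution, so every nonlinear term now contains either a derivative of $\theta$ of order at least two or a well localized remainder. A supremum bound on the other factor closes the estimates. Second, our unknown is the right-hand side of the linearized equation, which we solve by a formula. The dipole moments are Taylor coefficients in this formula, and there is no need to solve for them.

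The ingredients have well-known antecedents. Modulation of phase and wavenumber is classical \cite{CN,DSSS}, and we use it in the form chosen in \cite{SW}, from where we also take the weights. Spectral cutoffs in Bloch wave space are used for the stability of stripes in \cite{Schneider} and for Green's functions of periodic operators in \cite{KR}. Our splitting of the inverse into a phase and wavenumber modulation and a better remainder is a stationary version of the splitting of the semigroup by Johnson, Noble, Rodrigues, and Zumbrun \cite[\S3]{JNRZ}. The basic weighted multiplier estimate is due to Stein \cite{Stein}; we include its short proof.

\paragraph{Setup and main results.}
Fix $\mu>0$ and $n\in\{2,3\}$. We look for equilibria of
\begin{equation}\label{e:sh}
u_t=\caF(u)+\veps g(x),\qquad \caF(u):=-(\Delta+1)^2u+\mu u-u^3,\qquad x=(x_1,x_\perp)\in\R^n.
\end{equation}
Profiles of stripes with wavenumber $k$ solve
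\begin{equation}\label{e:k}
-(k^2\partial_\xi^2+1)^2u+\mu u-u^3=0,\qquad \xi\in\T:=\R/2\pi\Z.
\end{equation}
On $L^2(\T)$ we use the averaged inner product $(v_1,v_2)=\frac1{2\pi}\int_\T v_1\overline{v_2}$ and its norm $\|\cdot\|$. Let $\eo=(1,0,\ldots,0)$. The Bloch operators of a profile $u_*$ with $k=1$ are the self-adjoint operators
\[
\hL(\nu)=-(D_\nu\cdot D_\nu+1)^2+\mu-3u_*^2:\ H^4(\T)\subset L^2(\T)\to L^2(\T),\qquad D_\nu=\eo\partial_\xi+\rmi\nu,
\]
with $\nu\in\Omega:=[-\frac12,\frac12]\times\R^{n-1}$.

\begin{hypothesis}[Diffusively stable stripes]\label{h:1}
Equation \eqref{e:k} with $k=1$ has a solution $u_*$ for which
\begin{itemize}
\item[(i)] zero is a simple eigenvalue of $\hL(0)$, with eigenfunction $u_*'$;
\item[(ii)] $\hL(\nu)$ is invertible for $\nu\in\Omega\setminus\{0\}$;
\item[(iii)] the continuation $\lambda(\nu)=-d_\|\nu_1^2-d_\perp|\nu_\perp|^2+\caO(|\nu|^3)$ of the zero eigenvalue has $d_\|,d_\perp>0$.
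\end{itemize}
\end{hypothesis}

The form of the expansion in (iii) is automatic, since $\lambda$ depends only on $\nu_1$ and $|\nu_\perp|^2$, and is even by complex conjugation. Conditions (i)--(iii) spell out linear diffusive stability as it is used in \cite{SW}. Hypothesis 1.1 there displays only (iii), but all three are listed in Remark 3.2 there and all three enter the proof. Condition (i) is needed to define $d_\|$ and $d_\perp$, and we show in Section \ref{s:5} that the theorem fails without (ii). The hypothesis is satisfied when $\mu$ is small \cite{Mielke}.

By (i), $u_*$ belongs to a smooth family $u_*(\xi;k)$ of solutions to \eqref{e:k} with $k$ near $1$. Indeed, add a term $cu'$ to \eqref{e:k}, impose $(u-u_*,u_*')=0$, and solve for $(u,c)$ with the implicit function theorem; testing with $u'$ gives $c=0$. We fix any such family and write $u_{*,k}=\partial_ku_*(\cdot\,;1)$.

\begin{hypothesis}[Non-degenerate pinning]\label{h:2}
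The function $M(a_0)=\int_{\R^n}u_*'(x_1+a_0)g(x)\,\rmd x$ has a zero $x_1^*$ with $M'(x_1^*)\neq0$.
\end{hypothesis}

Let $\langle x\rangle=(1+|x|^2)^{1/2}$. The spaces $L^2_\sigma$ and $H^\ell_\sigma$ are normed by $\|\langle x\rangle^\sigma v\|_{L^2}$ and $\|\langle x\rangle^\sigma v\|_{H^\ell}$. Fix a smooth cutoff $\chi:\R^n\to[0,1]$ that equals $1$ for $|x|\leq1$ and $0$ for $|x|\geq2$, and put $\chi_r=\chi(\cdot/r)$. Define
\[
\Deff=d_\|\partial_{x_1}^2+d_\perp\Delta_{x_\perp},\qquad d=(d_\|d_\perp^{n-1})^{1/2},\qquad |x|_{\mathrm{eff}}^2=x_1^2/d_\|+|x_\perp|^2/d_\perp .
\]
We use the Green's function
\begin{equation}\label{e:G}
G=\frac1{2\pi}\log|x|_{\mathrm{eff}}\quad(n=2),\qquad G=-\frac1{4\pi|x|_{\mathrm{eff}}}\quad(n=3),
\end{equation}
for which $\Deff G=d\,\delta_0$. The dipole field with moments $\ua=(a_1,\ldots,a_n)$ is
\[
\Theta(x;\ua)=\ua\cdot\nabla\big((1-\chi)G\big)(x).
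\]

\begin{theorem}[Deformation of stripes; {\cite[Theorem 1.3]{SW}}]\label{t:main}
Let $n\in\{2,3\}$, $1+\frac n2<\gamma<2+\frac n2$, and $g\in L^2_\gamma$. Under Hypotheses \ref{h:1} and \ref{h:2}, there are $\veps_0>0$ and a $C^\infty$ map
\[
(-\veps_0,\veps_0)\ni\veps\longmapsto(a_0,\ua,h,w)\in\R\times\R^n\times H^4_{\gamma-2}\times H^4_{\gamma-1}
\]
such that
\begin{equation}\label{e:u}
u(x)=u_*\big(x_1+a_0+\Theta(x;\ua);\,|\eo+\nabla\Theta(x;\ua)|\big)+h(x)\,u_*'(x_1+a_0)+w(x)
\end{equation}
is an equilibrium of \eqref{e:sh}. We have $a_0=x_1^*+\caO(\veps)$, $h=\caO(\veps)$, $w=\caO(\veps)$, and
\begin{equation}\label{e:a}
a_j=\frac{\veps}{d\,\|u_*'\|^2}\int_{\R^n}H_{1,j}(x)\,g(x_1-x_1^*,x_\perp)\,\rmd x+\caO(\veps^2),\qquad 1\leq j\leq n,
\end{equation}
where $H_{1,j}(x)=x_ju_*'(x_1)+\delta_{j1}u_{*,k}(x_1)$.
\end{theorem}

\begin{remark}[Comparison of statements]
The statement in \cite{SW} assumes $g\in H^2_\gamma$. In that case elliptic regularity improves $u\in H^4_{\mathrm{loc}}$ to $u\in H^6_{\mathrm{loc}}\subset C^4$. That statement also leaves the normalization of $G$ implicit. The choice \eqref{e:G} is the one for which \eqref{e:a} holds; reversing the sign of $G$ reverses the sign of $\ua$.
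\end{remark}

\paragraph{Outline.}
Section \ref{s:2} treats the scalar equation for the phase, and Section \ref{s:3} reduces the linearization to this equation. Section \ref{s:4} contains the nonlinear argument. Section \ref{s:5} comments on the assumptions and is not needed for the proof.

\section{The effective Laplacian and dipole asymptotics}\label{s:2}

We show here that division by $\lambda(\nu)$ produces a dipole and a better localized remainder. Throughout, $\widehat f(\nu)=\int\rme^{-\rmi\nu\cdot x}f\,\rmd x$, and $\lesssim$ denotes inequality up to a constant. We set
\[
s:=\gamma-2,\qquad\text{so that}\qquad 0\leq\tfrac n2-1<s<\tfrac n2 .
\]

\subsection{A space of phases}

Remainders will lie in the Banach space $X\subset H^4_{\gamma-2}$ of functions with finite norm
\[
\|h\|_X=\sum_{|\alpha|\leq7}\|\partial^\alpha h\|_{L^2_{s+\min(|\alpha|,2)}} .
\]
Let $C^\ell_\sigma$ be the space of $C^\ell$ functions with $\langle x\rangle^\sigma\partial^\alpha v$ bounded for $|\alpha|\leq\ell$. Since $n\leq3$, Sobolev's embedding gives $H^2_\sigma\subset C^0_\sigma$.

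\begin{lemma}\label{l:phase}
For $\theta=\Theta(\cdot\,;\ua)+h$,
\[
\|\theta\|_{C^5_1}+\sum_{2\leq|\alpha|\leq5}\|\partial^\alpha\theta\|_{L^2_{\gamma-1}}\lesssim|\ua|+\|h\|_X .
\]
\end{lemma}

\begin{proof}
For $\Theta$, use $|\partial^\alpha\Theta|\lesssim|\ua|\langle x\rangle^{1-n-|\alpha|}$ and $\gamma<2+\frac n2$. For $h$, the $L^2$ bounds are contained in the norm of $X$, and $\partial^\alpha h\in H^2_{s+1}\subset C^0_1$ for $1\leq|\alpha|\leq5$. Finally, Sobolev's embedding, scaled to the ball $B$ with center $x$ and radius $\langle x\rangle/2$, gives
\[
|h(x)|\lesssim\sum_{j=0}^2\langle x\rangle^{j-n/2}\|\nabla^jh\|_{L^2(B)}\lesssim\langle x\rangle^{-s-n/2}\|h\|_X,
\]
and $s+\frac n2>1$.
\end{proof}

\subsection{Division by the dispersion relation}

We call $m\in C^\infty(\R^n\setminus\{0\})$ a \emph{symbol of order $\ell$} if
\[
|\partial^\alpha m(\nu)|\leq C_{\alpha,N}|\nu|^{\ell-|\alpha|}\langle\nu\rangle^{-N}\qquad\text{for all }\alpha,N.
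\]
It is then also a symbol of every lower order. We denote Taylor remainders by
\[
[F]_0=F,\qquad [F]_1=F-F(0),\qquad [F]_2=F-F(0)-\nu\cdot\nabla F(0).
\]
Since $s+1>\frac n2$, the point values in $[F]_\ell$ are continuous functionals on $H^{s+\ell}$.

\begin{lemma}\label{l:div}
Symbols of order $0$ belong to $H^s$. If $m$ is a symbol of order $-\ell$ with $\ell\in\{0,1,2\}$, then
\[
\|m\,[F]_\ell\|_{H^s}\lesssim\|F\|_{H^{s+\ell}} .
\]
\end{lemma}

\begin{proof}
By density we may assume that $F=\widehat f$ is a Schwartz function.

Let $\ell=0$ and write $m=\widehat K$. Then $K$ is bounded and $|K(x)|\lesssim|x|^{-n}$. To see the latter, split the Fourier integral with $\chi(|x|\nu)$, bound the inner part by its volume, and integrate by parts $n+1$ times in the outer part. Since $s<\frac n2$, it follows that $K\in L^2_s$, that is, $m\in H^s$. Next, following \cite{Stein},
\[
\big||x|^s(K*f)-K*(|\cdot|^sf)\big|(x)\lesssim\int J(x,y)\,|y|^s|f(y)|\,\rmd y,\qquad J(x,y)=\frac{\big||x|^s|y|^{-s}-1\big|}{|x-y|^n}.
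\]
By scaling and rotation invariance,
\[
\int J(x,y)|y|^{-n/2}\rmd y=C_1|x|^{-n/2},\qquad \int J(x,y)|x|^{-n/2}\rmd x=C_2|y|^{-n/2}.
\]
Both constants are finite, because $0<s<\frac n2$ and the numerator of $J$ vanishes at $x=y$. By Schur's test, $J$ defines a bounded operator on $L^2$. So does convolution with $K$, and therefore $\|mF\|_{\dot H^s}\lesssim\|F\|_{\dot H^s}$, where $\|F\|_{\dot H^s}=\||x|^sf\|_{L^2}$. The inequalities of H\"older and Sobolev give $\|mF\|_{L^2}\leq\|m\|_{L^{n/s}}\|F\|_{L^{2n/(n-2s)}}\lesssim\|F\|_{\dot H^s}$. Together,
\begin{equation}\label{e:stein}
\|mF\|_{H^s}\lesssim\|F\|_{\dot H^s}.
\end{equation}

For $\ell=1,2$, Taylor's formula reads
\[
m(\nu)[F]_\ell(\nu)=\sum_{|\alpha|=\ell}\frac{\ell}{\alpha!}\int_0^1(1-t)^{\ell-1}\,\nu^\alpha m(\nu)\,(\partial^\alpha F)(t\nu)\,\rmd t .
\]
Each $\nu^\alpha m$ has order $0$. By \eqref{e:stein} and scaling, the $H^s$ norm of the integrand is $\lesssim t^{s-n/2}\|F\|_{H^{s+\ell}}$. This is integrable, since $s>\frac n2-1$.
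\end{proof}

Fix $0<r<\frac16$ so small that $\lambda$ is smooth and $|\lambda(\nu)|\gtrsim|\nu|^2$ for $|\nu|<3r$. Then $\chi_r/\lambda$ is a symbol of order $-2$.

\begin{proposition}[Dipole expansion]\label{p:scalar}
For $F\in H^\gamma$, define $\theta$ by $\widehat\theta=\chi_r[F]_1/\lambda\in L^1$. Then
\[
\theta=\Theta(\cdot\,;\ua)+h,\qquad \ua=-\frac{\rmi}{d}\nabla F(0),\qquad \|h\|_X\lesssim\|F\|_{H^\gamma}.
\]
\end{proposition}

\begin{proof}
We may again take $F$ to be a Schwartz function. Let $\lambda_2=-d_\|\nu_1^2-d_\perp|\nu_\perp|^2$ be the symbol of $\Deff$. The function
\[
\eta=\Deff\big((1-\chi)G\big)=d\,\delta_0-\Deff(\chi G)
\]
is smooth and compactly supported, with $\widehat\eta(0)=d$. We have $\widehat\Theta=\rmi(\ua\cdot\nu)\widehat\eta/\lambda_2$ by Liouville's theorem, since both sides are transforms of solutions to $\Deff v=\ua\cdot\nabla\eta$ that vanish at infinity. Thus $h=\theta-\Theta$ satisfies
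\begin{equation}\label{e:hhat}
\widehat h=\frac{\chi_r}{\lambda}[F]_2+\sum_{j=1}^n\partial_jF(0)\,m_j,\qquad m_j=\nu_j\Big(\frac{\chi_r}{\lambda}-\frac{\widehat\eta}{d\lambda_2}\Big).
\end{equation}
Near the origin, $d\lambda_2-\widehat\eta\lambda$ is smooth and $\caO(|\nu|^3)$, so the $m_j$ are symbols of order $0$.

To bound $\|h\|_X$, we must bound $\partial^\beta(\nu^\alpha\widehat h)$ in $H^s$ for $|\alpha|\leq7$ and $|\beta|\leq\min(|\alpha|,2)$. Since $\widehat h$ is a symbol of order $0$, these derivatives are bounded and can be computed away from the origin. The terms $\partial^\beta(\nu^\alpha m_j)$ have order $0$ and hence lie in $H^s$. The first term in \eqref{e:hhat} contributes a linear combination of
\[
\partial^{\beta-\beta'}\Big(\frac{\nu^\alpha\chi_r}{\lambda}\Big)\,[\partial^{\beta'}F]_{\ell},\qquad \beta'\leq\beta,\quad \ell=2-|\beta'| .
\]
Here the first factor has order $|\alpha|-|\beta|-\ell\geq-\ell$, and $\partial^{\beta'}F\in H^{s+\ell}$. Lemma \ref{l:div} gives the bound.
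\end{proof}

\section{A right inverse of the linearization at stripes}\label{s:3}

We keep the impurity fixed and translate the stripes, so that no derivatives of $g$ are needed. For $a_0\in\R$, let
\[
\caL=-(\Delta+1)^2+\mu-3u_*^2(x_1+a_0),\qquad p=u_*'(\cdot+a_0),\qquad q=u_{*,k}(\cdot+a_0).
\]
Periodic functions are viewed as functions of $\xi\in\T$ or of $x_1$, as appropriate. From now on, $\hL(\nu)$ refers to the translated profile. It is conjugate to the original operator by a shift in $\xi$, so $\lambda$ and the choices of $r$ do not depend on $a_0$.

The stripe modulated by a phase $\theta$, and its linearization at $\theta=0$, are
\[
U[\theta]=u_*\big(x_1+a_0+\theta;\,|\eo+\nabla\theta|\big),\qquad T\theta=p\,\theta+q\,\partial_{x_1}\theta .
\]
Equation \eqref{e:k} says that
\begin{equation}\label{e:affine}
\caF(U[\theta])=0\qquad\text{whenever $\theta$ is affine with small gradient.}
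\end{equation}
Differentiating \eqref{e:affine} at $\theta=0$, we see that the fifth-order differential operator $\caL T$ annihilates affine functions. Hence
\begin{equation}\label{e:LT}
\caL T\theta=\sum_{2\leq|\alpha|\leq5}c_\alpha(x_1+a_0)\,\partial^\alpha\theta
\end{equation}
with smooth periodic $c_\alpha$. Taking $\theta=\rme^{\rmi\nu\cdot x}$ and writing $b(\nu)=p+\rmi\nu_1q$, we obtain
\begin{equation}\label{e:Lb}
\hL(\nu)b(\nu)=\sum_{2\leq|\alpha|\leq5}c_\alpha(\cdot+a_0)(\rmi\nu)^\alpha .
\end{equation}

\subsection{Bloch waves and the reduced inverse}

The Bloch transform
\[
\widetilde f(\nu)=\sum_{j\in\Z}\widehat f(\nu+j\eo)\,\rme^{\rmi j\xi},\qquad \widetilde f(\nu+\eo)=\rme^{-\rmi\xi}\widetilde f(\nu),
\]
is a multiple of a unitary map from $L^2(\R^n)$ onto $L^2(\Omega,L^2(\T))$. It commutes with multiplication by periodic functions, and turns $\nabla$ into $D_\nu$, $\caL$ into $\hL(\nu)$, and $x_j$ into $\rmi\partial_{\nu_j}$. For smooth periodic $v$ and $f\in L^2_\gamma$,
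\begin{equation}\label{e:pair}
(\widetilde f(\nu),v)=\int_{\R^n}f(x)\,\rme^{-\rmi\nu\cdot x}\,\overline{v(x_1)}\,\rmd x .
\end{equation}
Since weights become derivatives, Leibniz' rule for integer $\sigma$ and interpolation give the following two facts for all $\sigma\geq0$.
\begin{itemize}
\item[(B1)] Let $A(\nu)$, $\nu\in\R^n$, be operators on $L^2(\T)$ with $A(\nu+\eo)=\rme^{-\rmi\xi}A(\nu)\rme^{\rmi\xi}$. If $A$ and each of its derivatives are uniformly bounded, then $\widetilde f\mapsto A\widetilde f$ defines a bounded operator on $L^2_\sigma$.
\item[(B2)] If $v\in C_0^\infty(\R^n,L^2(\T))$, then $f\mapsto(\widetilde f(\cdot),v(\cdot))$ is bounded from $L^2_\sigma$ to $H^\sigma$.
\end{itemize}
The operator norms are controlled by finitely many derivatives of $A$ or $v$. If these families depend on $a_0$, with each derivative in $(\nu,a_0)$ uniformly bounded, then the operators are therefore smooth in $a_0$ in operator norm.

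Let $P(\nu)$ be the orthogonal eigenprojection for $\lambda(\nu)$. It has rank one and is smooth in $(\nu,a_0)$ for small $\nu$. Decreasing $r$ if necessary, we may assume for $|\nu|<3r$ that $\hL(\nu)+P(\nu)$ is invertible and that
\[
e(\nu):=P(\nu)b(\nu)\neq0,
\]
since both hold at $\nu=0$. Define
\[
\widehat R(\nu)=\hL(\nu)^{-1}\big(1-\chi_{r/2}(\nu)P(\nu)\big),\qquad \nu\in\Omega\setminus\{0\}.
\]

\begin{lemma}\label{l:R}
The family $\widehat R$ extends smoothly to $\nu=0$. For $\sigma\geq0$, it defines a bounded operator $R:L^2_\sigma\to H^4_\sigma$ that is smooth in $a_0$. If $P(\nu)\widetilde f(\nu)=0$ for almost all $|\nu|\leq r$, then $\caL Rf=f$.
\end{lemma}

\begin{proof}
Near the origin, $\widehat R=(\hL+P)^{-1}(1-P)$. With Hypothesis \ref{h:1}(ii), this shows that $\widehat R:L^2(\T)\to H^4(\T)$ is smooth in $(\nu,a_0)\in\Omega\times\T$.

The operator $\hL(\nu)$ is a uniformly bounded perturbation of the multiplier $-(1-|\nu+j\eo|^2)^2$ on Fourier series, and $|\nu+j\eo|\geq|\nu|$ on $\Omega$. For large $|\nu|$, a Neumann series therefore bounds $D_\nu^\alpha\hL(\nu)^{-1}$ uniformly on $L^2(\T)$ for $|\alpha|\leq4$. The same follows for each derivative in $(\nu,a_0)$, because $\partial(\hL^{-1})=-\hL^{-1}(\partial\hL)\hL^{-1}$ and derivatives of $\hL$ are polynomials in $D_\nu$ of degree at most three with bounded coefficients.

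Near $\partial\Omega$ we have $\widehat R=\hL^{-1}$, so $\widehat R$ extends smoothly to $\R^n$ with the covariance required in (B1). Now apply (B1) to $D_\nu^\alpha\widehat R$ for $|\alpha|\leq4$. The last claim follows from $\hL\widehat R=1-\chi_{r/2}P$.
\end{proof}

For small $\nu$, we have $b-e=(1-P)b=\widehat R\hL b$. Since $p$ and $q$ are real, \eqref{e:Lb} thus gives
\begin{equation}\label{e:e}
e(\nu)=p+\rmi\nu_1q+\caO(|\nu|^2),\qquad \|e(\nu)\|^2=\|p\|^2+\caO(|\nu|^2).
\end{equation}

\subsection{Splitting off the phase}

We choose the phase so that it absorbs the critical Bloch modes of the right-hand side, and apply $R$ to what is left. Let $Y=\R^n\times X\times H^4_{\gamma-1}$.

\begin{proposition}\label{p:lin}
There are bounded linear maps $S(a_0):L^2_\gamma\to Y$ between spaces of real functions, smooth in $a_0$, such that $(\ua,h,v)=S(a_0)f$ satisfies
\begin{equation}\label{e:moments}
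a_j=-\frac1{d\,\|p\|^2}\int_{\R^n}(x_jp+\delta_{j1}q)f\,\rmd x,\qquad 1\leq j\leq n,
\end{equation}
and, with $\theta=\Theta(\cdot\,;\ua)+h$,
\begin{equation}\label{e:inv}
\caL(T\theta+v)=f\qquad\text{whenever}\quad\int_{\R^n}pf\,\rmd x=0 .
\end{equation}
\end{proposition}

\begin{proof}
Define, in this order,
\begin{equation}\label{e:S}
F(\nu)=\chi_r(\nu)\frac{(\widetilde f(\nu),e(\nu))}{\|e(\nu)\|^2},\qquad
\widehat\theta=\chi_r\frac{F-F(0)}{\lambda},\qquad
v=R\,(f-\caL T\theta).
\end{equation}
By (B2), $F\in H^\gamma$. Proposition \ref{p:scalar} gives $\theta=\Theta(\cdot\,;\ua)+h$ with $h\in X$. By \eqref{e:LT} and Lemma \ref{l:phase}, $\caL T\theta\in L^2_{\gamma-1}$, so that $v\in H^4_{\gamma-1}$ by Lemma \ref{l:R}. Each step is a bounded linear map that is smooth in $a_0$.

As $\gamma>1+\frac n2$, the function $\langle x\rangle f$ is integrable and $\widetilde f$ is continuous. From \eqref{e:pair} and \eqref{e:e},
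\[
F(\nu)=\frac1{\|p\|^2}\int_{\R^n}f\,\rme^{-\rmi\nu\cdot x}(p-\rmi\nu_1q)\,\rmd x+\caO(|\nu|^2).
\]
Hence $F(0)=\|p\|^{-2}\int pf$, and the identity $\ua=-\rmi\nabla F(0)/d$ is \eqref{e:moments}.

Since $\widehat\theta$ is supported in the interior of $\Omega$, \eqref{e:LT} and \eqref{e:Lb} show that the Bloch transform of $\caL T\theta$ equals $\widehat\theta\,\hL b$ on $\Omega$. For $0<|\nu|\leq r$,
\[
P\big(\widetilde f-\widehat\theta\,\hL b\big)=(F-\lambda\widehat\theta\,)\,e=F(0)\,e .
\]
If $\int pf=0$, this vanishes, and Lemma \ref{l:R} gives $\caL v=f-\caL T\theta$.

Finally, for real $f$ the vector $\ua$ is real by \eqref{e:moments}. Since $\caL$ and $T$ have real coefficients, we may replace $h$ and $v$ by their real parts.
\end{proof}

\section{Full phase modulation and the nonlinear equation}\label{s:4}

For $a_0\in\R$ and small $V=(\ua,h,v)\in Y$, we make the ansatz
\begin{equation}\label{e:ansatz}
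u=U[\theta]+v,\qquad \theta=\Theta(\cdot\,;\ua)+h,
\end{equation}
and define the nonlinearity $\caN$ by
\begin{equation}\label{e:N}
\caF(U[\theta]+v)=\caL(T\theta+v)+\caN(a_0,V).
\end{equation}

\subsection{Gain of localization in the nonlinearity}

The following elementary lemma is the only nonlinear estimate that we need.

\begin{lemma}\label{l:factor}
Let $N(\xi,y)$ be smooth for $\xi\in\T$ and $y=(y',z)$ in a Euclidean ball $|y|<\delta$. Suppose that
\[
N(\xi,y',0)=0,\qquad \partial_yN(\xi,0)=0 .
\]
Let $\ell\geq0$ be an integer and $\sigma\geq0$. Then $(a_0,y)\mapsto N(x_1+a_0,y(x))$ is a smooth map into $H^\ell_{\sigma+1}$, defined for $a_0\in\R$ and $y=(y',z)\in C^\ell_1\times(C^\ell_1\cap H^\ell_\sigma)$ with $\sup|y|<\delta$. It vanishes at $y=0$, as does its derivative.
\end{lemma}

\begin{proof}
By the fundamental theorem of calculus, $N=B_1(\xi,y)z$ with $B_1$ smooth and $B_1(\xi,0)=\partial_zN(\xi,0)=0$. A second application gives
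\[
N(\xi,y)=B(\xi,y)[y,z]
\]
with a smooth family of bilinear forms $B$. Each derivative of $B$ is bounded on compact subsets of $\T\times\{|y|<\delta\}$. By Taylor's formula, $(a_0,y)\mapsto B(x_1+a_0,y(x))$ is therefore smooth with values in $C^\ell_0$. It remains to note that multiplication $C^\ell_0\times C^\ell_1\times H^\ell_\sigma\to H^\ell_{\sigma+1}$ is a bounded trilinear map.
\end{proof}

\begin{proposition}\label{p:N}
The map $\caN$ is smooth from a neighborhood of $\R\times\{0\}$ in $\R\times Y$ into $L^2_\gamma$, with $\caN(a_0,0)=0$ and $\partial_V\caN(a_0,0)=0$.
\end{proposition}

\begin{proof}
Derivatives of $v$ cancel in \eqref{e:N}. By the chain rule, $\caN=N(x_1+a_0,y(x))$, where $N$ is smooth for small $y$, periodic in its first argument, and
\[
y=(y',z),\qquad y'=(\theta,\nabla\theta),\qquad z=\big((\partial^\alpha\theta)_{2\leq|\alpha|\leq5},\,v\big).
\]
Any value $(y',0)$ is attained at a given point by an affine $\theta$ and $v=0$. Thus $N(\xi,y',0)=0$ by \eqref{e:affine} and \eqref{e:LT}. Moreover, $\partial_yN(\xi,0)=0$, because $\caL(T\theta+v)$ is the pointwise linearization of the left-hand side of \eqref{e:N}.

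By Lemma \ref{l:phase} and the embedding $H^4_{\gamma-1}\subset C^0_1$, the linear maps $V\mapsto y\in C^0_1$ and $V\mapsto z\in L^2_{\gamma-1}$ are bounded. Apply Lemma \ref{l:factor} with $\ell=0$ and $\sigma=\gamma-1$.
\end{proof}

\subsection{Solving for source and position --- proof of Theorem \ref{t:main}}

Put $V=\veps S(a_0)f$ with unknown $(f,a_0)\in L^2_\gamma\times\R$. By \eqref{e:inv} and \eqref{e:N}, the function \eqref{e:ansatz} solves $\caF(u)+\veps g=0$ if
\begin{equation}\label{e:system}
f+g+\veps^{-1}\caN\big(a_0,\veps S(a_0)f\big)=0,\qquad \int_{\R^n}u_*'(x_1+a_0)f\,\rmd x=0 .
\end{equation}
By Proposition \ref{p:N}, the expression
\[
\veps^{-1}\caN(a_0,\veps V)=\int_0^1\partial_V\caN(a_0,t\veps V)V\,\rmd t
\]
extends smoothly to $\veps=0$, where it vanishes. The left-hand sides of \eqref{e:system} thus define a smooth map into $L^2_\gamma\times\R$. At $\veps=0$, it has the zero $(f,a_0)=(-g,x_1^*)$, since $M(x_1^*)=0$. Its derivative in $(f,a_0)$ at that point is
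\[
(\dot f,\dot a_0)\longmapsto\Big(\dot f,\ \int_{\R^n}p\dot f\,\rmd x-M'(x_1^*)\,\dot a_0\Big),
\]
which is invertible by Hypothesis \ref{h:2}. The implicit function theorem yields a smooth branch
\[
f=-g+\caO(\veps),\qquad a_0=x_1^*+\caO(\veps).
\]
Then $(\ua,h,v)=\veps S(a_0)f$ is smooth in $\veps$ and $\caO(\veps)$ in $Y$. By \eqref{e:moments},
\[
a_j=\frac{\veps}{d\,\|u_*'\|^2}\int_{\R^n}\big(x_ju_*'(x_1+x_1^*)+\delta_{j1}u_{*,k}(x_1+x_1^*)\big)g(x)\,\rmd x+\caO(\veps^2).
\]
Adding $\delta_{j1}x_1^*M(x_1^*)=0$ to the integral and shifting $x_1$ gives \eqref{e:a}.

It remains to move $h$ out of the phase. The solution \eqref{e:ansatz} has the form \eqref{e:u} with
\[
w=v+q\,\partial_{x_1}h+W,\qquad W=U[\Theta+h]-U[\Theta]-Th .
\]
The first two terms lie in $H^4_{\gamma-1}$ by the definition of $Y$. The term $W$ is a smooth function of $x_1+a_0$, $y'=(\Theta,\nabla\Theta)$, and $z=(h,\nabla h)$. It vanishes for $z=0$, and its linearization at $(y',z)=0$ is zero. We have $y',z\in C^4_1$ by Lemma \ref{l:phase}, and $z\in H^4_{\gamma-2}$. Lemma \ref{l:factor} with $\ell=4$ and $\sigma=\gamma-2$ now shows that $w\in H^4_{\gamma-1}$ is smooth in $\veps$ and vanishes at $\veps=0$. This proves Theorem \ref{t:main}.\qed

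\section{Discussion}\label{s:5}

The proof rests on the identity \eqref{e:affine}. Its linearization supplies the expansion of the critical Bloch wave, and with it the dipole moments. Its nonlinear form supplies the localization of $\caN$. The two bounds on $\gamma$ also have direct meanings. The lower bound makes the first moments of $f$ finite, and the upper bound allows quadrupole terms of size $|x|^{-n}$ to be absorbed into $h$. We bypass, and do not reprove, the Fredholm properties of $\caL$ found in \cite{SW}, which are of independent interest.

We close by showing that Hypothesis \ref{h:1}(ii) cannot be dropped. Take $a_0=x_1^*$ and suppose that (ii) fails. Then $\caL\Psi=0$ for some $\Psi=\rme^{\rmi\nu\cdot x}\phi(x_1)$ with $\phi\neq0$ periodic and $\nu\in\Omega\setminus\{0\}$. If the conclusion of the theorem holds, differentiating at $\veps=0$ gives
\[
-g=\caL(p\,\Theta_1+v_1),\qquad \Theta_1=\Theta(\cdot\,;\ua'(0)),\qquad v_1\in L^2_s .
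\]
Test this equation with $\chi_\rho\Psi$ and let $\rho\to\infty$. The function $\caL(\chi_\rho\Psi)$ is a sum of terms $\rme^{\rmi\nu\cdot x}\phi_\alpha(x_1)\partial^\alpha\chi_\rho$ with $|\alpha|\geq1$ and $\phi_\alpha$ smooth and periodic. So $v_1$ contributes $\caO(\rho^{n/2-1-s})$, which tends to zero. To treat $p\,\Theta_1$, expand $p\phi_\alpha$ in a Fourier series and integrate by parts once. Since the frequencies $\nu+j\eo$ are bounded away from zero, the contribution is $\caO(\rho^{-1})$. Hence $\int g\Psi=0$. But we can violate this condition, while preserving Hypothesis \ref{h:2}, by adding to $g$ a small test function that is orthogonal to $p$ and not to $\Psi$.

\end{document}
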